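# Lifshitz formula by spectral summation for absorbing bodies of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral summation method is extended to general passive media. The bodies may be absorbing, magnetic, anisotropic, nonreciprocal, and nonlocal, and the gap may contain an absorbing medium. We treat parallel plates as well as two bodies of arbitrary shape, one of them bounded, with no regularity required of the boundaries. The zero-point energies are summed over the real frequencies of a self-adjoint operator describing the field together with the matter. We prove that the interaction part of this sum is the trace of a trace-class operator, and that it equals the Lifshitz integral or its determinant generalization. The eigenvalues of the round-trip operator are shown to avoid the half-line $[1,\infty)$ at all frequencies in the upper half plane. This fixes the branch of the logarithm and, under a mild condition on the gap medium, yields a spectral shift function on the real axis. The estimates do not involve the materials of the bodies, so a universal bound on the Casimir energy follows.

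## I. Introduction

The Lifshitz formula [1] is routinely applied to absorbing materials, whereas the Casimir energy is defined as a sum of $\hbar\omega/2$ over real eigenfrequencies. For lossless plane media the two were connected by Nesterenko and Pirozhenko [2]. They summed the discrete modes, added the continuum through the shift of the spectral density, and passed to imaginary frequencies along contours adapted to the cuts. They left dissipation as an open problem, and it was later argued that spectral summation cannot accommodate it [3].

Dissipation has been treated at the physical level of rigor by coupling the field to a reservoir [4–6]. Closest to our subject is the work of Intravaia and Behunin [7]. They sum the modes of a closed cavity with a discrete bath, take the continuum limit in the final formula, and extend the result to general geometries by the Ford–Lewis–O'Connell formula. The control of the divergent sums is left aside there. For bodies of general shape the energy is usually written through a determinant built from $T$ operators [8, 9], and Kenneth and Klich [8] showed that this determinant is well defined at imaginary frequencies.

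Mathematical proofs that such a determinant gives the sum of zero-point energies have been obtained for nondispersive models. Hanisch, Strohmaier, and Waters [10] introduced the relative trace for a scalar field with Dirichlet conditions. Strohmaier and Waters [11] treated the Maxwell field with perfectly conducting Lipschitz obstacles, and Strohmaier [12] treated translation-invariant configurations. Most recently, Hofmann and Strohmaier [13] considered a scalar field with Neumann and transmission conditions, obtaining the Lifshitz formula for frequency-independent material constants. We know of no such theorem for the Maxwell field with dispersive or absorbing bodies of general shape.

We prove one here. The derivation has two steps. First, the absorbing system is embedded in a conservative one by auxiliary fields, following Tip [14] and Figotin and Schenker [15]. Second, the four configurations entering the relative trace of [10] are compared by means of a cutoff function that varies only in the gap. Cutting and pasting of this kind is familiar from relative index theory [16]. Here it gives an exact identity in which the bodies enter only through resolvents of self-adjoint operators. No classification of the modes is therefore needed.

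The determinant formula itself is not new. The new results are its identification with the spectral sum for general passive bodies, the location of the round-trip eigenvalues, the existence of the spectral shift function, and a bound on the energy valid for all shapes and materials. For plane mirrors, bounds based on passivity go back to [17].

In Sec. II the self-adjoint problem is formulated and the trace of its relative resolvent is calculated. In Sec. III the zero-point energies are summed, and the result is expressed through imaginary and through real frequencies. Section IV (Conclusion) lists the results and the remaining problems.

## II. The spectrum of excitations in absorbing media

We put $c=1$, drop the factor $e^{-i\omega t}$, and write $\eta=\operatorname{Im}\omega$. For $\Psi=(\mathbf E,\mathbf H)\in L^2(\mathbb R^3;\mathbb C^6)$ the Maxwell equations read

$$M\Psi=Z(\omega)\Psi,\qquad M\Psi=(i\nabla\times\mathbf H,\,-i\nabla\times\mathbf E),\qquad Z(\omega)\Psi=\omega(\mathbf D,\mathbf B).\tag{1}$$

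The operator $M$ is self-adjoint on the fields with square-integrable curls. This domain incorporates the matching conditions.

The bodies occupy closed sets $\Omega_1,\Omega_2$ at a distance $d>0$. The rest of space, $\Omega_0$, is called the gap. The indicator functions of these sets are $1_1,1_2,1_0$.

Body $\alpha=1,2$ is described by a bounded operator $Z^{(\alpha)}(\omega)$ on $L^2(\Omega_\alpha;\mathbb C^6)$. We call it *passive* if it is holomorphic for $\eta>0$ and, for some $b>0$,

$$\operatorname{Im}Z(\omega)\ge b\,\eta,\qquad \overline{Z(\omega)\Psi}=-Z(-\bar\omega)\bar\Psi .\tag{2}$$

Here $\operatorname{Im}Z=(Z-Z^*)/2i$. The second condition says that real fields induce real polarizations. Nothing else is assumed about the bodies. The plasma, Drude, Debye, and oscillator models satisfy (2), as do positive constant $\varepsilon$ and $\mu$. Negative constant values are not passive and are excluded.

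The gap contains a local, homogeneous, isotropic passive medium, $Z_0=\omega\,\mathrm{diag}(\varepsilon(\omega),\mu(\omega))$. We write $q^2=\omega^2\varepsilon\mu$.

Two geometries are considered.

**Geometry A.** The set $\Omega_1$ is bounded, and $\Omega_2$ is arbitrary. Examples are two compact bodies, a body above a plate, and a body inside a cavity. We denote by $N$ the number of cubes of a lattice with spacing $d$ that meet $\partial\Omega_1$.

**Geometry B.** Here $\Omega_1=\{z\le0\}$, $\Omega_2=\{z\ge d\}$, and the media are invariant under translations along the plates. We work in $L^2(\mathbb R;\mathbb C^6)$ at a fixed parallel wave vector $\mathbf k$. The response depends measurably on $\mathbf k$, and the conjugation in (2) reverses $\mathbf k$. Energies per unit area are obtained by integrating with $d^2\mathbf k/(2\pi)^2$.

### A. The Maxwell equations as a self-adjoint problem

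By the Nevanlinna representation and Naimark's dilation theorem [18], every passive $Z$ has the form

$$Z(\omega)=a+\beta\omega+F^*(1+\omega S)(S-\omega)^{-1}F .\tag{3}$$

The operators $a=a^*$, $\beta\ge b$, and $F$ are bounded, and $S$ is self-adjoint in an auxiliary Hilbert space. The unit of frequency is arbitrary. For a Drude metal, for instance, $a=0$, $\beta=1$, $S$ is multiplication by a real variable $\lambda$, and $F$ multiplies $\mathbf E$ by $\omega_p\{\gamma/[\pi(\lambda^2+\gamma^2)(1+\lambda^2)]\}^{1/2}$.

For the gap medium $\beta=\mathrm{diag}(\varepsilon_\infty,\mu_\infty)$. Equations (2) and (3) give $\varepsilon(i\zeta)\ge\varepsilon_\infty$ and $\mu(i\zeta)\ge\mu_\infty$ for $\zeta>0$.

We need four configurations, $I=0,1,2,12$, labeled by the bodies present. An absent body is replaced by the gap medium. All four use the auxiliary space

$$\mathcal K=\mathcal K_1\oplus\mathcal K_2\oplus L^2(\mathbb R^3;\mathcal K_0)$$

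and the same operator $S=S_1\oplus S_2\oplus S_0$. The first two summands belong to the bodies. The third attaches a copy of the auxiliary space of the gap medium to every point (in geometry B, $\mathbb R$ replaces $\mathbb R^3$). The operator $F_I$ couples the field in each region to the oscillators of the medium present there, and the other oscillators stay free. Then (3) holds for the full response $Z_I$.

Put $w_I=\beta_I^{-1/2}$, and define on $\mathcal H=L^2\oplus\mathcal K$

$$\mathcal M_I=X_I^*(M\oplus S)X_I+Y_I,\qquad X_I=\begin{pmatrix}w_I&0\\F_Iw_I&1\end{pmatrix},\qquad Y_I=\begin{pmatrix}-w_Ia_Iw_I&iw_IF_I^*\\-iF_Iw_I&0\end{pmatrix}.\tag{4}$$

Since $X_I$ is boundedly invertible and $Y_I$ is bounded and symmetric, $\mathcal M_I$ is self-adjoint. Its frequencies are real, and its resolvent $R_I=(\mathcal M_I-\omega)^{-1}$ obeys $\|R_I\|\le1/|\eta|$.

Let us check that (4) reproduces (1). For $(\psi,p)\in\mathcal H$ set $\Psi=w\psi$ and $v=p+F\Psi$. The equation $(\mathcal M-\omega)(\psi,p)=(wj,0)$ becomes

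$$(M-a-\omega\beta)\Psi+F^*(Sv+ip)=j,\qquad Sv-iF\Psi=\omega p .\tag{5}$$

The second equation gives $v=(i-\omega)(S-\omega)^{-1}F\Psi$, whence $Sv+ip=-(1+\omega S)(S-\omega)^{-1}F\Psi$. The first equation is thus $(M-Z)\Psi=j$.

Let $G_I=(M-Z_I)^{-1}$ be the Green operator, and let $Jj=(w_01_0j,0)$. Then $J^*$ extracts the electromagnetic field in the gap, and

$$J^*R_IJ=1_0G_I1_0 .\tag{6}$$

Inside the gap the left-hand sides of (5) are local and independent of $I$. In a difference $(R_I-R_{I'})f$ the source therefore cancels there, for any $f\in\mathcal H$. The field $\Psi=J^*(R_I-R_{I'})f$ satisfies $(M-Z_0)\Psi=0$ in $\Omega_0$. Since $\omega\varepsilon$ and $\omega\mu$ do not vanish, $\mathbf E$ and $\mathbf H$ are divergence free, and

$$(\nabla^2+q^2)\Psi=0\quad\text{in }\Omega_0 .\tag{7}$$

The same holds for $G_0j$ when $j$ is supported in the bodies.

### B. The part of the spectrum responsible for the interaction

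For any quantity depending on the configuration we write

$$Q_{\rm rel}=Q_{12}-Q_1-Q_2+Q_0 .\tag{8}$$

The terms have to be kept together, because $R_1-R_0$ is in general not even compact. For example, on electric gradient fields supported inside a homogeneous body, $G_1-G_0$ acts as the number $1/(\omega\varepsilon)-1/(\omega\varepsilon_1)$.

We use standard facts about the singular values $s_n$ of compact operators [19, 20]. The quantity $\|Q\|_p^p=\sum s_n^p$ is subadditive for $0<p\le1$, and the eigenvalues obey Weyl's inequality $\sum|\lambda_n|^p\le\|Q\|_p^p$. The trace of a trace-class operator is the sum of its eigenvalues. A bounded factor may be moved cyclically past a trace-class one under $\operatorname{Tr}$ and $\det(1+\cdot)$.

The sign $\lesssim$ hides a constant that never depends on the materials of the bodies. Before Sec. III B it depends only on $\varepsilon_\infty$, $\mu_\infty$, and the exponent $p$.

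#### 1. Comparison of the configurations across the gap

Let $\Sigma$ be the layer $d/3\le\operatorname{dist}(\mathbf x,\Omega_1)\le2d/3$. Let $\phi_1$ equal $1$ on the side of body 1, equal $0$ on the other side, and be linear in this distance within $\Sigma$. On $\mathcal H$ it acts by multiplication, taking the value $1$ on $\mathcal K_1$ and $0$ on $\mathcal K_2$. Put $\phi_2=1-\phi_1$.

The operator $\phi_1$ commutes with $S$, $X_I$, and $Y_I$, and it preserves the domain of $M$. Hence

$$[\mathcal M_I,\phi_1]=\mathcal C\equiv JCJ^*,\qquad C\Psi=(i\nabla\phi_1\times\mathbf H,\,-i\nabla\phi_1\times\mathbf E).\tag{9}$$

The matrix $C$ is supported in $\Sigma$, and $\|C\|\le3/d$.

If $I$ and $I'$ differ only in body 2, then $X_I\phi_1=X_{I'}\phi_1$ and $Y_I\phi_1=Y_{I'}\phi_1$. Therefore $\mathcal M_I\phi_1=\phi_1\mathcal M_{I'}+\mathcal C$ on the domain of $\mathcal M_{I'}$. The same argument applies to $\phi_2$ and body 1. In terms of resolvents,

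$$R_I\,\mathcal C R_{I'}=\begin{cases}\phi_1R_{I'}-R_I\phi_1,& I,I'\text{ differ only in body 2},\\ R_I\phi_2-\phi_2R_{I'},& I,I'\text{ differ only in body 1}.\end{cases}\tag{10}$$

Introduce $\Delta=R_1-R_2$ and $K=\mathcal C\Delta$. Subtracting the relations (10) in pairs gives

$$\begin{aligned}R_{12}(1+K)&=\phi_1R_1+\phi_2R_2,& R_0(1-K)&=\phi_2R_1+\phi_1R_2,\\ (1-\Delta\mathcal C)R_{12}&=R_1\phi_1+R_2\phi_2,&(1+\Delta\mathcal C)R_0&=R_1\phi_2+R_2\phi_1 .\end{aligned}\tag{11}$$

Adding the two equations in each line, we obtain the basic identity

$$R_{\rm rel}=-(R_{12}-R_0)\,\mathcal C\,(R_1-R_2)=(R_1-R_2)\,\mathcal C\,(R_{12}-R_0).\tag{12}$$

The factor $\mathcal C$ is located in the gap, where the fields on which it acts solve (7).

#### 2. Estimates in the trace norm

*Geometry A.* Fix a smooth radial function $\rho\ge0$ with unit integral, supported in $1/2<|\mathbf x|<1$. For $r\le d/3$ let $A_r$ be the convolution with $r^{-3}\rho(\mathbf x/r)$, followed by restriction to $\Sigma$. The mean value theorem for solutions of (7) gives

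$$A_r\Psi=\hat\rho(qr)\,1_\Sigma\Psi,\qquad \hat\rho(t)=\int\rho(\mathbf x)\frac{\sin t|\mathbf x|}{t|\mathbf x|}\,d^3x .\tag{13}$$

We have $|\hat\rho(t)|\ge1/2$ for complex $|t|\le1$. For $t>0$ we have $\hat\rho(it)\ge(2/t)\sinh(t/2)\gtrsim e^{t/4}$.

Restrict the convolution to a single cube of side $r$. Its kernel is smooth, so its singular values decrease faster than any power. By scaling they do not depend on $r$. The layer $\Sigma$ is covered by $\lesssim N(d/r)^3$ such cubes, and subadditivity gives

$$\|A_r\|_p^p\lesssim N(d/r)^3,\qquad 0<p\le1 .\tag{14}$$

Whenever $\hat\rho(qr)\ne0$, Eqs. (7) and (13) give

$$CJ^*(R_I-R_{I'})=\hat\rho(qr)^{-1}\,CA_rJ^*(R_I-R_{I'}).$$

Choosing $r$ small, we see that $\mathcal C(R_I-R_{I'})$ is of trace class and holomorphic in the trace norm. The same is true of $CG_01_\alpha$, $\alpha=1,2$.

There are now two bounds on $R_{\rm rel}$. From (8), $\|R_{\rm rel}\|\le4/\eta$. From (12),

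$$\|R_{\rm rel}\|_{1/2}\lesssim\frac{\|A_r\|_{1/2}}{d\,\eta^2\,|\hat\rho(qr)|}.$$

The second bound alone is too singular at low frequencies. We combine the two by the inequality $\sum s_n\le s_1^{1/2}\sum s_n^{1/2}$:

$$\|R_{\rm rel}(\omega)\|_1\lesssim N(d/r)^3\,\big(d\,|\hat\rho(qr)|\big)^{-1/2}\,\eta^{-3/2}.\tag{15}$$

For $\omega=i\zeta$ and $r=d/3$ this yields

$$\|R_{\rm rel}(i\zeta)\|_1\lesssim N\,d^{-1/2}\zeta^{-3/2}e^{-\kappa_\infty d/24},\qquad \kappa_\infty=\sqrt{k^2+\varepsilon_\infty\mu_\infty\zeta^2},\tag{16}$$

where $k=0$ in the present geometry.

*Geometry B.* The solutions of the Maxwell equations in the gap form a four-dimensional space. They obey $\Psi''=\kappa^2\Psi$ with $\kappa^2=k^2-q^2$. The operators $\mathcal C(R_I-R_{I'})$, $CG_01_\alpha$, and $R_{\rm rel}$ therefore have rank at most four. In particular, $\|R_{\rm rel}\|_1\le16/\eta$.

On the imaginary axis $\kappa\ge\kappa_\infty$, and for $z\in\Sigma$

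$$\Psi(z+d/3)+\Psi(z-d/3)=2\cosh(\kappa d/3)\,\Psi(z).$$

Together with (12) this gives $\|R_{\rm rel}\|_1\lesssim e^{-\kappa d/3}/(d\zeta^2)$. The geometric mean of the two bounds shows that (16) holds here too, with $N=1$.

#### 3. The frequency equation

Put $V_\alpha=1_\alpha(Z^{(\alpha)}-Z_0)1_\alpha$ and $T_\alpha=V_\alpha+V_\alpha G_\alpha V_\alpha$. The resolvent identity gives

$$G_\alpha=G_0+G_0T_\alpha G_0,\qquad T_\alpha=V_\alpha(1+G_0T_\alpha).$$

As in [8], we define the round-trip operator on $L^2(\Omega_1)$ and its determinant by

$$\mathcal N(\omega)=T_1G_0T_2G_01_1,\qquad D(\omega)=\det(1-\mathcal N(\omega)).\tag{17}$$

Since $G_0CG_0=\phi_1G_0-G_0\phi_1$, we have $1_1G_01_2=1_1G_0CG_01_2$. Thus $\mathcal N$ is of trace class and holomorphic for $\eta>0$.

For any complex $s$, Eq. (6) and cyclic permutations give

$$\det(1+sK)=\det\big(1+sCG_0(T_1-T_2)G_01_0\big)=\det\big(1+s(\phi_1G_0-G_0\phi_1)(T_1-T_2)\big).$$

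The last determinant may be taken in $L^2(\Omega_1)\oplus L^2(\Omega_2)$. There the operator multiplying $s$ has zero diagonal blocks, and its off-diagonal blocks are $-1_1G_0T_2$ and $-1_2G_0T_1$. Consequently

$$\det(1+sK)=\det(1-s^2\mathcal N).\tag{18}$$

If $\nu_n$ are the nonzero eigenvalues of $\mathcal N$, then those of $K$ are $\pm\sqrt{\nu_n}$. In geometry B there are at most two $\nu_n$.

*Location of the eigenvalues.* We claim that for $\eta>0$ no $\nu_n$ lies in $[1,\infty)$. Suppose that $\mathcal Nj_1=s^{-2}j_1$ with $0<s\le1$. Put $j_2=sT_2G_0j_1$, so that $j_1=sT_1G_0j_2$, and let

$$u_\alpha=G_0j_\alpha,\qquad\Psi_1=u_1+su_2,\qquad\Psi_2=u_2+su_1 .$$

The equation for $T_\alpha$ implies $j_\alpha=V_\alpha\Psi_\alpha$.

Let $h=\operatorname{Im}Z_0$, a positive constant matrix, and write $|u|_h^2=\bar u\cdot hu$. Scalar products are antilinear in the first argument. From $\operatorname{Im}G_0=G_0^*hG_0$ we find

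$$\operatorname{Im}\sum_\alpha\langle j_\alpha,\Psi_\alpha\rangle=\int\Big(|u_1|_h^2+|u_2|_h^2+2s\operatorname{Re}\,\bar u_1\cdot hu_2\Big).\tag{19}$$

The integrand equals both $|\Psi_1|_h^2+(1-s^2)|u_2|_h^2$ and $|\Psi_2|_h^2+(1-s^2)|u_1|_h^2$. The right-hand side is therefore at least $\sum_\alpha\int_{\Omega_\alpha}|\Psi_\alpha|_h^2$. Since $j_\alpha=V_\alpha\Psi_\alpha$, the left-hand side equals

$$\sum_\alpha\Big(\int_{\Omega_\alpha}|\Psi_\alpha|_h^2-\langle1_\alpha\Psi_\alpha,\operatorname{Im}Z^{(\alpha)}1_\alpha\Psi_\alpha\rangle\Big).$$

By (2), $\Psi_\alpha$ must vanish in $\Omega_\alpha$. Hence $j_1=0$, and the claim is proved.

It follows that

$$L(\omega)=-\int_0^1\operatorname{Tr}\big[\mathcal N(1-t\mathcal N)^{-1}\big]dt=\sum_n\ln(1-\nu_n(\omega))\tag{20}$$

is a holomorphic logarithm of $D$ in the upper half plane, with every term on the principal branch. By (2), $L(-\bar\omega)=\overline{L(\omega)}$, with $\mathbf k$ reversed in geometry B.

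#### 4. Trace of the relative resolvent

The derivative of $\Delta$ with respect to $\omega$ is $R_1^2-R_2^2$. Substituting the right-hand sides of (11), one verifies that

$$\Delta'=\Delta R_{12}(1+K)+(1+\Delta\mathcal C)R_0\Delta=\Delta R_0(1-K)+(1-\Delta\mathcal C)R_{12}\Delta .\tag{21}$$

Multiply by $\mathcal C$ on the left and use $\mathcal C(1\pm\Delta\mathcal C)=(1\pm K)\mathcal C$. By (18), $\det(1\pm K)=D\ne0$. We thus get two expressions for $L'$:

$$\begin{aligned}L'&=\operatorname{Tr}\,(1+K)^{-1}K'=\operatorname{Tr}KR_{12}+\operatorname{Tr}\mathcal CR_0\Delta,\\ L'&=-\operatorname{Tr}\,(1-K)^{-1}K'=-\operatorname{Tr}KR_0-\operatorname{Tr}\mathcal CR_{12}\Delta .\end{aligned}$$

The last operator in each line is of trace class because the others are. Adding the lines gives

$$2L'=\operatorname{Tr}\,(R_{12}-R_0)\mathcal C\Delta-\operatorname{Tr}\Delta\mathcal C(R_{12}-R_0).$$

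By (12), this means

$$\operatorname{Tr}R_{\rm rel}(\omega)=-L'(\omega).\tag{22}$$

## III. Casimir energy

The fields are real, so the frequencies $\lambda$ and $-\lambda$ of $\mathcal M$ describe one oscillator. The zero-point energy is therefore formally $(\hbar/4)\operatorname{Tr}|\mathcal M|$, and the static gradient fields do not contribute to it. With an exponential cutoff, its interaction part is

$$E=\lim_{\tau\to+0}E_\tau,\qquad E_\tau=\frac\hbar4\operatorname{Tr}f_\tau(\mathcal M)_{\rm rel},\qquad f_\tau(\lambda)=\frac{1-e^{-\tau|\lambda|}}{\tau}.\tag{23}$$

The bounded operators $f_\tau(\mathcal M_I)$ are defined by the spectral theorem. All parts of the spectrum are thus included, whether discrete or continuous. We must show that the trace and the limit exist.

### A. Passage to imaginary frequencies

For real $\lambda$,

$$f_\tau(\lambda)=\frac2\pi\int_0^\infty\frac{\sin\tau\zeta}{\tau\zeta}\,\frac{\lambda^2}{\lambda^2+\zeta^2}\,d\zeta,\qquad\frac{\lambda^2}{\lambda^2+\zeta^2}=1-\zeta\operatorname{Im}\frac1{\lambda-i\zeta}.$$

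The factor $\lambda^2/(\lambda^2+\zeta^2)$ is monotone in $\zeta$, so the partial integrals are bounded uniformly in $\lambda$. The formula therefore holds for each $\mathcal M_I$ in the sense of strong convergence. The constant term drops out of the combination (8), leaving

$$f_\tau(\mathcal M)_{\rm rel}=-\frac2\pi\int_0^\infty\frac{\sin\tau\zeta}{\tau}\,\operatorname{Im}R_{\rm rel}(i\zeta)\,d\zeta .\tag{24}$$

By (16), the function $\zeta\|R_{\rm rel}(i\zeta)\|_1$ is integrable. Hence (24) is of trace class. As $\tau\to0$ it converges in the trace norm to an operator which we denote by $|\mathcal M|_{\rm rel}$.

The estimates of Sec. II B 2 give $\|K(i\zeta)\|_1\to0$ as $\zeta\to\infty$, and so $L(i\zeta)\to0$. Integrating (22) and using (16), we find

$$|L(i\zeta)|\lesssim N(\zeta d)^{-1/2}e^{-\kappa_\infty d/24}.\tag{25}$$

Equation (22) also gives $\operatorname{Tr}\operatorname{Im}R_{\rm rel}(i\zeta)=\partial_\zeta\ln|D(i\zeta)|$. We take the trace of (24) and integrate by parts. The boundary terms vanish by (25), and

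$$E_\tau=\frac{\hbar}{2\pi}\int_0^\infty\cos(\tau\zeta)\,\ln|D(i\zeta)|\,d\zeta .\tag{26}$$

Dominated convergence now yields the main formula:

$$E=\frac\hbar4\operatorname{Tr}|\mathcal M|_{\rm rel}=\frac{\hbar}{2\pi}\int_0^\infty\ln\big|\det\big(1-\mathcal N(i\zeta)\big)\big|\,d\zeta .\tag{27}$$

In geometry A the determinant is positive, since $L(i\zeta)$ is real. In geometry B the bound (25) is integrable over $\mathbf k$ as well, so this integration commutes with the limit. The right-hand side of (27) contains only the response functions. The energy is thus independent of the choice of auxiliary oscillators in (3).

Integrating (25) and restoring the velocity of light, we obtain

$$|E|\le c_0\,\frac{\hbar c\,N}{d}\quad\text{(A)},\qquad \frac{|E|}{\text{area}}\le c_0\,\frac{\hbar c}{d^3}\quad\text{(B)}.\tag{28}$$

Here $c_0$ depends only on $\varepsilon_\infty$ and $\mu_\infty$ of the gap, and for vacuum it is an absolute constant. For a smooth body of surface area $\mathcal A$ at small separation, $N$ is of order $\mathcal A/d^2$. No passive material can therefore give a stronger singularity than $\mathcal A/d^3$.

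The same majorant gives continuity in the material. If $Z^{(\alpha)}(i\zeta)$ converges in norm for every $\zeta>0$ to a passive response, then $D(i\zeta)$ converges, and so does $E$. In particular, the zero-temperature Drude energy tends to the plasma energy as $\gamma\to0$, whatever the shape of the bodies.

### B. Summation over real frequencies

We now construct the spectral shift function. In geometry A we assume in addition that the gap medium satisfies

$$|q(\omega)|\le\text{const}\,(1+|\omega|),\qquad\eta>0 .\tag{29}$$

This holds for vacuum and for nonmagnetic plasma, Drude, and damped oscillator media. It does not restrict the bodies, and it is not needed in geometry B. Constants may now depend on the geometry and on the gap medium.

In geometry A, take $r$ in (15) to be a small multiple of $(1+|\omega|)^{-1}$. Then $|L'|\le\|R_{\rm rel}\|_1\lesssim(1+|\omega|)^3\eta^{-3/2}$. In geometry B we have the bound $16/\eta$ instead. In both cases $L$ grows at most polynomially in each half plane $\eta\ge\eta_0>0$, and $L=O(\eta^{-1/2})$ near bounded parts of the real axis.

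*Bound on the phase.* For $\nu\notin[1,\infty)$ the principal argument satisfies $|\arg(1-\nu)|\le\pi\min(1,|\nu|)$. In geometry B, Eq. (20) gives at once $|\operatorname{Im}L|\le2\pi$.

In geometry A, let $\omega=x+i\eta$ with $l\le x\le l+1$ and $0<\eta\le1$. Choose a single $r$ of order $(2+|l|)^{-1}$ such that $|qr|\le1$ on this rectangle. Applying (13) to $\Delta$ and to $\Delta^*$ gives

$$1_\Sigma J^*\Delta J1_\Sigma=\hat\rho(qr)^{-2}A_rJ^*\Delta JA_r^* .$$

The nonzero eigenvalues of $K$ are those of $C$ times this operator.

Let $a_n$ be the singular values of $A_r$ and $e_n$ its right singular vectors. They do not depend on $\omega$ within the rectangle. Put $g_{mn}(\omega)=\langle Je_m,\Delta Je_n\rangle$. Equation (18), Weyl's inequality, and subadditivity with $p=1/4$ give

$$|\operatorname{Im}L|\le\pi\sum_n|\nu_n|^{1/8}\lesssim\sum_{m,n}\big(a_ma_n|g_{mn}|\big)^{1/4}.$$

By the spectral theorem, $g_{mn}=\int d\sigma_{mn}(\lambda)/(\lambda-\omega)$, where $\sigma_{mn}$ is a complex measure of total variation at most $2\|J\|^2$. Kolmogorov's theorem [21] states that, for such an integral, the set $\{x:|g(x+i\eta)|>t\}$ has measure at most $\text{const}\,\|\sigma\|/t$, uniformly in $\eta$. Hence $\int_l^{l+1}|g_{mn}|^{1/2}dx\lesssim1$. Minkowski's inequality and (14) then give

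$$\|\operatorname{Im}L(\cdot+i\eta)\|_{L^2(l,l+1)}\lesssim\Big(\sum_na_n^{1/4}\Big)^2\lesssim(2+|l|)^6,\tag{30}$$

uniformly in $0<\eta\le1$.

*The trace formula.* Let $f$ be real, smooth, and compactly supported. Put $\tilde f=(f+i\eta f'-\eta^2f''/2)\chi(\eta)$, where $\chi$ is an even smooth cutoff equal to $1$ near zero. Then $\bar\partial\tilde f=O(\eta^2)$, where $\bar\partial=(\partial_x+i\partial_\eta)/2$. The Helffer–Sjöstrand formula [22] reads

$$f(\mathcal M_I)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f\;R_I(\omega)\,dx\,d\eta .$$

Our bounds on $\|R_{\rm rel}\|_1$ show that $f(\mathcal M)_{\rm rel}$ is of trace class. The two half planes give complex conjugate contributions to its trace. Stokes' theorem, Eq. (22), and an integration by parts yield

$$\operatorname{Tr}f(\mathcal M)_{\rm rel}=\lim_{\eta\to+0}\frac1\pi\operatorname{Im}\int\partial_x\tilde f\;L\,dx=\lim_{\eta\to+0}\frac1\pi\int f'(x)\operatorname{Im}L(x+i\eta)\,dx .$$

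The last step uses $\eta L\to0$.

In geometry B, $\operatorname{Im}L$ is a bounded harmonic function and has boundary values almost everywhere. In geometry A it is odd in $x$, and every odd test function has the form $f'$. Its integrals against all test functions therefore converge, and by (30) it converges weakly in $L^2$ on every bounded interval. In both cases we obtain a function $\xi$ such that

$$\operatorname{Tr}f(\mathcal M)_{\rm rel}=\int_{-\infty}^\infty f'(\omega)\,\xi(\omega)\,d\omega,\qquad\xi(\omega)=\frac1\pi\operatorname{Im}L(\omega+i0).\tag{31}$$

Thus the distribution $-\xi'$ is the interaction part of the density of states.

*The energy.* For $\operatorname{Re}\tau>0>\operatorname{Im}\tau$, the polynomial bound on $L$ allows us to rotate the contour:

$$\int_0^\infty e^{-\tau x}L(x+i\eta)\,dx=i\int_0^\infty e^{-i\tau\zeta}L(i\zeta+i\eta)\,d\zeta .$$

By (25), this equality extends to real $\tau>0$. In geometry B we replace $L$ and $\xi$ here by their averages over $\pm\mathbf k$, so that $L(i\zeta)$ is real. We take imaginary parts and let $\eta\to0$, using (25) on the right and the bounds on the phase on the left. Comparison with (26) gives

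$$E_\tau=\frac\hbar2\int_0^\infty e^{-\tau\omega}\,\xi(\omega)\,d\omega .\tag{32}$$

The limit $\tau\to0$ of this sum over real frequencies is (27).

### C. Plane interfaces

It remains to evaluate $D$ in geometry B. Both $\omega\varepsilon$ and $\omega\mu$ lie in the upper half plane, so $q^2\notin[0,\infty)$, and we may choose $\operatorname{Re}\kappa>0$.

The nonzero eigenvalues of $\mathcal N$ are those of $1_1G_0T_2G_0T_1$. The range of this operator lies in the two-dimensional space of waves $u\propto e^{\kappa z}$. The field $u+G_0T_1u$ solves the Maxwell equations with body 1 present, so for $z>0$ the term $G_0T_1u$ is the reflected wave. Likewise, $G_0T_2$ performs the reflection from body 2. In terms of the $2\times2$ reflection matrices referred to the two surfaces,

$$D=\det\big(1-r^{(2)}r^{(1)}e^{-2\kappa d}\big).$$

For homogeneous isotropic plates these matrices are diagonal, and (27) becomes the Lifshitz formula

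$$\frac{E}{\text{area}}=\frac{\hbar}{2\pi}\sum_{\sigma={\rm TE,TM}}\int_0^\infty\frac{k\,dk}{2\pi}\int_0^\infty d\zeta\,\ln\big(1-r_\sigma^{(1)}r_\sigma^{(2)}e^{-2\kappa d}\big),\tag{33}$$

$$r^{(\alpha)}_{\rm TM}=\frac{\varepsilon_\alpha\kappa-\varepsilon\kappa_\alpha}{\varepsilon_\alpha\kappa+\varepsilon\kappa_\alpha},\qquad r^{(\alpha)}_{\rm TE}=\frac{\mu_\alpha\kappa-\mu\kappa_\alpha}{\mu_\alpha\kappa+\mu\kappa_\alpha},\qquad\kappa_\alpha=\sqrt{k^2+\varepsilon_\alpha\mu_\alpha\zeta^2}.$$

The material functions are taken at $\omega=i\zeta$, and all three media may absorb.

For lossless plates, (31) reduces to the summation of [2]. At a simple real zero of $D$ the function $\xi$ drops by one, which counts a surface or waveguide mode. The real poles of $D$ subtract the modes of the isolated plates. In the continuum, $-\xi'=(2\pi i)^{-1}\partial_\omega\ln(\bar D/D)$, which is the density shift used there.

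## IV. Conclusion

The following has been established for passive bodies in geometries A and B.

1. The regularized relative operator of zero-point energy converges in the trace norm. The trace of its limit is given by (27), and for isotropic plates by the Lifshitz formula (33).
2. The eigenvalues of the round-trip operator avoid $[1,\infty)$ throughout the upper half plane of frequency.
3. The energy obeys the bound (28), independently of the materials of the bodies.
4. The same energy is the limit of the real-frequency sum (32). For plates $|\xi|\le2$. In geometry A, under condition (29), $\xi$ is locally square integrable.

This answers the question about dissipation raised in [2]. The frequencies to be summed are those of the field together with the absorbing matter, and they are real. Neither the cuts nor the quasi-normal modes have to be located, because the determinant is needed only in the upper half plane and on its boundary.

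Several problems remain. The constant in (28) has not been optimized. Ideal conductors, treated in [11], and sheets of zero thickness do not belong to the class (2). We have not compared the derivative of $E$ with the force obtained from a stress tensor. Finally, the free energy at nonzero temperature contains a static term, for which the estimate (25) is not sufficient. Our results therefore do not bear on the choice between the Drude and plasma prescriptions for that term.
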